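\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sbm}{\mathrm{SBM}}
\DeclareMathOperator{\tr}{tr}

\title{Spectral separation for graph powering by counting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $r$-th power of a graph joins all pairs of vertices at distance at most $r$.
Abbe, Boix, Ralli and Sandon showed that in the sparse two-community block model
of mean degree $\alpha$, for $r=\e\log n$ with $\e\log\alpha<1/4$, the
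uninformative eigenvalues of the powered graph are at most
$\alpha^{r/2}\log^{O(1)}n$ in modulus, and its second eigenvector achieves weak
recovery down to the Kesten--Stigum threshold. They proved the same for the
distance matrix. Their argument builds on Massouli\'e's analysis of
self-avoiding walks.

This paper gives a short proof of both results from scratch:
(i) one count of tuples of paths shows that each matrix is an explicit matrix of
rank at most two plus a small error;
(ii) the outliers and the rounding are then read off from neighborhoods of
bounded depth.
The proof needs no uniform growth estimates for neighborhoods, no
tangle-freeness and no coupling at logarithmic depth. It also finds the leading
constants of the outliers and allows $\e\log\alpha<1/3$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Spectral gaps in sparse graphs}

In a random graph of bounded mean degree, the top eigenvectors of the adjacency
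matrix concentrate around the vertices of largest degree and miss the
communities. One remedy is to replace edges by long paths. Massouli\'e
\cite{Mas} used the matrix counting self-avoiding paths of logarithmic length to
reach the Kesten--Stigum (KS) threshold, and conjectured that the distance
matrix would behave in the same way. Other routes to the threshold use
nonbacktracking walks \cite{MNS,BLM} or the Bethe Hessian \cite{DM}.

Abbe, Boix, Ralli and Sandon \cite{ABRS} proved the conjecture and extended it
to graph powers. Stephan and Massouli\'e \cite{SM} independently treated the
distance matrix for any number of communities and a shorter range of $r$. Both
papers rely on the local analysis of \cite{Mas} or \cite{BLM}, which tracks the
growth of every neighborhood up to logarithmic depth. The purpose of this paper
is to show that this analysis can be avoided.

\subsection{Our benchmarks}

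We prove Theorems 1 and 2 of \cite{ABRS} in full. This requires:
\begin{enumerate}
\item[(1)] bounding the bulk of the spectrum with only a polylogarithmic loss;
\item[(2)] locating the outliers within constant factors, with high probability;
\item[(3)] showing that a fixed threshold on the second eigenvector gives weak
recovery.
\end{enumerate}
No spectral result about random graphs is imported. Beyond elementary
probability and linear algebra, we use the Weyl and Davis--Kahan inequalities
and the convergence of neighborhoods of fixed depth to a Poisson tree. The
Alon--Boppana bound of \cite{ABRS} is a separate, deterministic statement and is
not considered here.

\subsection{Path sums}

\begin{definition}
For a graph $G$ on $[n]$ with adjacency matrix $A$, the powered matrix and the
distance matrix are
\[
A^{(r)}_{uv}=\1(d_G(u,v)\le r),\qquad A^{[r]}_{uv}=\1(d_G(u,v)=r).
\]
A \emph{path} of length $\ell\ge0$ is a sequence $\gamma=(v_0,\dots,v_\ell)$ of
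distinct elements of $[n]$; it need not lie in $G$. For a symmetric matrix $B$,
put $B_\gamma=\prod_{k=1}^\ell B_{v_{k-1}v_k}$, and let $B^{\{\ell\}}_{uv}$ be
the sum of $B_\gamma$ over the paths of length $\ell$ from $u$ to $v$. In
particular, $B^{\{0\}}$ is the identity.
\end{definition}

Two observations drive the proof.

\medskip
\emph{(1) The eigenvectors can be written down.}
An outlier $\lambda$ of a rank-one perturbation $W+\mu\chi\chi^T$ has
eigenvector $\sum_s\lambda^{-s}W^s\chi$ whenever $|\lambda|>\|W\|$; see for
example \cite{BGN}. We take for $W$ the centered adjacency matrix and use the
self-avoiding analogue $\sum_s\mu^{-s}W^{\{s\}}\chi$. Its terms have norm about
$(\sqrt\alpha/|\mu|)^s$, so they decay exactly above the KS threshold.

\medskip
\emph{(2) Paths can be counted modulo two.}
In a connected graph with $c$ independent cycles, at most $2^c$ paths join two
given vertices. This gives one short counting lemma that covers all our moment
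estimates, including the passage from path counts to distances.

\section{Main results}

\subsection{A low-rank form for graph powers}

\begin{definition}
Fix $a,b\ge0$. The pair $(X,G)$ has law $\sbm(n,a,b)$ if $X$ is uniform on
$\{-1,+1\}^n$ and, given $X$, each pair $uv$ is independently an edge, with
probability $a/n$ if $X_u=X_v$ and $b/n$ otherwise.
\end{definition}

Let $\1$ be the all-ones vector, and set
\[
\mu_1=\alpha=\frac{a+b}2,\qquad \mu_2=\beta=\frac{a-b}2,\qquad
\chi_1=\frac{\1}{\sqrt n},\qquad \chi_2=\frac{X}{\sqrt n}.
\]
We always assume $\alpha>1$. The edge probabilities are the off-diagonal entries
of
\[
P=\mu_1\chi_1\chi_1^T+\mu_2\chi_2\chi_2^T,
\]
and we put $W=A-P$. Let $\cI=\{i:\mu_i^2>\alpha\}$. Thus $\cI=\{1,2\}$ above the
KS threshold, and $\cI=\{1\}$ otherwise. For $i\in\cI$ define
\[
\psi_i=\sum_{s=0}^r\mu_i^{-s}\,W^{\{s\}}\chi_i .
\]
From now on $M$ is either $A^{[r]}$ or $A^{(r)}$, and
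\[
\theta_i=\mu_i^r\quad\text{if }M=A^{[r]},\qquad\qquad
\theta_i=1+\mu_i+\dots+\mu_i^r\quad\text{if }M=A^{(r)}.
\]
Norms are Euclidean norms and operator norms. ``With high probability'' means
with probability tending to $1$ as $n\to\infty$, and a random $o(1)$ tends to
$0$ in probability.

\begin{theorem}[Low-rank form]\label{thm:rank}
Let $(X,G)\sim\sbm(n,a,b)$, and let $r\ge1$ satisfy $\alpha^r\le n^{1/3}$. With
high probability,
\[
\Big\|M-\sum_{i\in\cI}\theta_i\,\psi_i\psi_i^T\Big\|\le\alpha^{r/2}\log^{O(1)}n .
\]
\end{theorem}

\subsection{Spectral separation and weak recovery}

Order the eigenvalues of $M$ by decreasing modulus, with the Perron eigenvalue
first. Let $\phi_2$ be a unit eigenvector for $\lambda_2(M)$.

\begin{definition}
The rounding of \cite{Mas} with threshold $\tau$ sets $\hat X_v=+1$ if
$\sqrt n\,\phi_2(v)\ge\tau$, and $\hat X_v=-1$ otherwise. It achieves
\emph{weak recovery} if, for some constant $\rho>0$, we have
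$|\langle X,\hat X\rangle|\ge\rho n$ with high probability. The accuracy in the
sense of \cite{ABRS} is then at least $(1+\rho)/2-o(1)$.
\end{definition}

The sign of $\phi_2$ is arbitrary, except in two \emph{split} cases: $b=0$; and
$a=0$ with $M=A^{[r]}$ and $r$ even. There $M$ has one diagonal block for each
community, and we take $\phi_2$ nonnegative and supported on one block. Some
convention is needed in these cases, because $-\phi_2$ is rounded to a constant
vector for every $\tau>0$.

\begin{theorem}[Spectral separation]\label{thm:main}
Let $(X,G)\sim\sbm(n,a,b)$, with $\alpha^r\le n^{1/3}$ and
$r/\log\log n\to\infty$. The following hold with high probability.
\begin{enumerate}
\item[A.] If $\beta^2>\alpha$, then
\begin{enumerate}
\item[1.] $\lambda_1(M)=(1+o(1))\,\frac{\alpha}{\alpha-1}\,\theta_1\asymp\alpha^r$,
\item[2.] $\lambda_2(M)=(1+o(1))\,\frac{\beta^2}{\beta^2-\alpha}\,\theta_2\asymp\beta^r$,
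\item[3.] $|\lambda_3(M)|\le\alpha^{r/2}\log^{O(1)}n$.
\end{enumerate}
\item[B.] If $\beta^2\le\alpha$, then
\begin{enumerate}
\item[1.] $\lambda_1(M)=(1+o(1))\,\frac{\alpha}{\alpha-1}\,\theta_1\asymp\alpha^r$,
\item[2.] $|\lambda_2(M)|\le\alpha^{r/2}\log^{O(1)}n$.
\end{enumerate}
\end{enumerate}
In case A, there is a threshold $\tau>0$, depending only on $a$ and $b$, for
which rounding $\phi_2$ achieves weak recovery.
\end{theorem}

Taking $r=\e\log n$ with $\e\log\alpha<1/4$ gives Theorem 1 of \cite{ABRS} for
$M=A^{[r]}$, and Theorem 2 of \cite{ABRS} for $M=A^{(r)}$. The constants for
$A^{(r)}$ are those predicted heuristically in \cite[Section 5.4]{ABRS}. The
choice $a=b=d$ gives the following.

\begin{corollary}
Let $G$ be an Erd\H{o}s--R\'enyi graph with edge probability $d/n$, where $d>1$.
If $d^r\le n^{1/3}$ and $r/\log\log n\to\infty$, then with high probability
$\lambda_1(A^{(r)})=(1+o(1))\,d^{r+2}/(d-1)^2$ and
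$|\lambda_2(A^{(r)})|\le d^{r/2}\log^{O(1)}n$.
\end{corollary}

\section{Comparison of proofs}

The closest earlier work is \cite{Mas}, and we reuse several of its ideas: the
expansion \eqref{eq:telescope}, the trace bound on $W^{\{s\}}$ through a
spanning-tree encoding, and the choice of the threshold from the law of the
Kesten--Stigum martingale \cite{KS}. Second moment estimates for centered path
sums are central in \cite{MNS,HS}. The facts we use about cycle spaces are
textbook graph theory.

The proof in \cite{ABRS} starts from a strengthening of the main theorem of
\cite{Mas}, with sharper error factors and uniformity in the path length, whose
derivation is outlined in a remark. The table lists the steps of that combined
argument which are replaced here.

\begin{center}\small
\begin{tabular}{|p{0.25\textwidth}|p{0.35\textwidth}|p{0.28\textwidth}|}
\hline
Step & In \cite{Mas,ABRS} & Here\\
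\hline
Remainder in the expansion & A second high-trace computation &
A Frobenius norm\\
\hline
Comparing different path lengths & Chernoff bounds on the growth of every
neighborhood & The expansion itself, applied to $\chi_i$\\
\hline
Size of the outliers & Estimates on $A^{\{\ell\}}A^{\{\ell\}}\chi_i$ for each
length & Read off from Theorem \ref{thm:rank}\\
\hline
From paths to distances & One cycle per ball, growth bounds and a block
decomposition & One fourth moment\\
\hline
Law of the eigenvector & Couplings at logarithmic depth &
Convergence at fixed depth\\
\hline
\end{tabular}
\end{center}

\section{Additions and open problems}

The condition $\alpha^r\le n^{1/3}$ is needed only in Lemma \ref{lem:dist}. The
low-rank form \eqref{eq:saw} of the self-avoiding-walk matrix is proved below
under the weaker condition $\alpha^r\le n$. We do not know the largest $r$ for
which Theorem \ref{thm:rank} holds. We have also not optimized the exponent of
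the logarithm; Abbe and Ralli \cite{AR} ask for its true value.

\section{Proofs}

Throughout, $n$ is large, $i,j\in\{1,2\}$, and $s,t,\ell\in\{0,\dots,r\}$. For a
random number, vector or matrix $Z$ depending on these indices, $Z=\tO(z)$ means
that with high probability $\|Z\|\le z\log^{O(1)}n$ for all values of the
indices at once. Since $r=O(\log n)$, Markov's inequality and a union bound give
$Z=\tO(z)$ whenever $(\E\|Z\|^p)^{1/p}\le z\log^{O(1)}n$ for some $p\ge1$,
uniformly in the indices. Sums over the indices cost only further logarithmic
factors.

\subsection{Proof of Theorem \ref{thm:rank}}

Define the vectors
\[
f_{i,s}=W^{\{s\}}\chi_i,\qquad g_{i,t}=A^{\{t\}}\chi_i,
\]
and let $D_t(v)$ be the number of paths of length $t$ in $G$ that start at $v$.
The $(u,v)$ entry of $W^{\{s\}}PA^{\{t\}}$ is the sum of
$W_\gamma P_{xy}A_{\gamma'}$ over all paths $\gamma$ of length $s$ from $u$ to
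some $x$, and all paths $\gamma'$ of length $t$ from some $y$ to $v$. Let
$(\Gamma_{s,t})_{uv}$ be the part of this sum in which $\gamma$ and $\gamma'$
share a vertex.

We need two lemmas, whose proofs follow the main argument.

\begin{lemma}\label{lem:moments}
The following estimates hold.
\begin{enumerate}
\item[(i)] $W^{\{s\}}=\tO(\alpha^{s/2})$.
\item[(ii)] $\Gamma_{s,t}=\tO(\alpha^{s+t}/\sqrt n)$.
\item[(iii)] $\E\|f_{i,s}\|^2\le\alpha^s$, and
$\langle f_{i,s},\chi_j\rangle=\1(i=j,\,s=0)+\tO(\alpha^{s/2}/\sqrt n)$.
\item[(iv)] $\E\,\frac1n\sum_vD_t(v)^4\le2(4t+1)^{16}\alpha^{4t}$, and
$g_{i,t}=\tO(\alpha^t)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:dist}
For $0\le k\le r$, we have
$A^{(k)}=\sum_{\ell=0}^kA^{\{\ell\}}+\tO(\alpha^{r/2})$.
\end{lemma}

\paragraph{Step 1: expand.}
Since $A-W=P$, telescoping along a path $\gamma=(v_0,\dots,v_\ell)$ gives
\[
A_\gamma=W_\gamma+\sum_{s=0}^{\ell-1}
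W_{(v_0,\dots,v_s)}\,P_{v_sv_{s+1}}\,A_{(v_{s+1},\dots,v_\ell)} .
\]
A path of length $s+t+1$ is the same thing as an ordered pair of vertex-disjoint
paths of lengths $s$ and $t$. Summing over $\gamma$ therefore yields
\begin{equation}\label{eq:telescope}
A^{\{\ell\}}=W^{\{\ell\}}+\sum_{s+t=\ell-1}
\big(W^{\{s\}}PA^{\{t\}}-\Gamma_{s,t}\big).
\end{equation}
By the definition of $P$ and Lemma \ref{lem:moments}(ii),
\begin{equation}\label{eq:expand}
A^{\{\ell\}}=W^{\{\ell\}}+\sum_{i=1}^2\ \sum_{s+t=\ell-1}
\mu_i\,f_{i,s}\,g_{i,t}^T+\tO(\alpha^\ell/\sqrt n).
\end{equation}

\paragraph{Step 2: solve for $g$.}
Let $\ell\ge1$. Transpose \eqref{eq:expand} and apply it to $\chi_j$. The double
sum becomes $\sum\mu_i\langle f_{i,s},\chi_j\rangle g_{i,t}$, so parts (iii) and
(iv) of Lemma \ref{lem:moments} give
\[
g_{j,\ell}=f_{j,\ell}+\mu_j\,g_{j,\ell-1}+\tO(\alpha^\ell/\sqrt n).
\]
As $g_{j,0}=f_{j,0}$ and $|\mu_j|\le\alpha$, iterating gives
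\begin{equation}\label{eq:g}
g_{j,\ell}=\sum_{t=0}^{\ell}\mu_j^{\ell-t}f_{j,t}+\tO(\alpha^\ell/\sqrt n).
\end{equation}

\paragraph{Step 3: complete the square.}
Substitute \eqref{eq:g} into \eqref{eq:expand}. We have
$f_{i,s}=\tO(\alpha^{s/2})$, $W^{\{\ell\}}=\tO(\alpha^{\ell/2})$ and
$\alpha^\ell/\sqrt n\le\alpha^{\ell/2}$. Hence
\[
A^{\{\ell\}}=\sum_{i=1}^2\ \sum_{s+t<\ell}
\mu_i^{\ell-s-t}f_{i,s}f_{i,t}^T+\tO(\alpha^{\ell/2}).
\]
The term with indices $i,s,t$ is
$\tO\big(\alpha^{\ell/2}(|\mu_i|/\sqrt\alpha)^{\ell-s-t}\big)$. If
$i\notin\cI$, every term with $s+t<\ell$ is thus $\tO(\alpha^{\ell/2})$, and we
drop these terms. If $i\in\cI$, every term with $s+t\ge\ell$ is
$\tO(\alpha^{\ell/2})$, and we add these terms for all $s,t\le r$. The inner sum
then equals $\mu_i^\ell\psi_i\psi_i^T$. So, for all $\ell\le r$,
\begin{equation}\label{eq:saw}
A^{\{\ell\}}=\sum_{i\in\cI}\mu_i^\ell\,\psi_i\psi_i^T+\tO(\alpha^{\ell/2}).
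\end{equation}
Sum \eqref{eq:saw} over $\ell\le r$ and apply Lemma \ref{lem:dist} to get the
theorem for $A^{(r)}$. For the distance matrix, Lemma \ref{lem:dist} gives
$A^{[r]}=A^{(r)}-A^{(r-1)}=A^{\{r\}}+\tO(\alpha^{r/2})$, and \eqref{eq:saw}
applies again. \qed

\subsubsection{The counting lemma}

For a graph $H$ with vertices in $[n]$, let
\[
w(H)=\pp(H\subseteq G)=\E\prod_{e\in E(H)}P_e .
\]
Recall that $P_{uv}=(\alpha+\beta X_uX_v)/n\le2\alpha/n$. Along the edges of a
tree, the products $X_uX_v$ are independent uniform signs. So a tree with $k$
edges has $w=(\alpha/n)^k$, and adding an edge multiplies $w$ by at most
$2\alpha/n$. The \emph{excess} of a connected graph $H$ is $|E(H)|-|V(H)|+1$.

\begin{lemma}\label{lem:count}
Let $S_c(m,L)$ be the sum of $w(H)$ over all $m$-tuples of paths whose union $H$
is connected, has at most $L$ edges, and has excess $c$. Then
\[
S_c(m,L)\le n\,\alpha^L(L+1)^{4m}\left(\frac{2^{m+1}(L+1)^4}{n}\right)^{c}.
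\]
\end{lemma}

\begin{proof}
For each tuple, choose a spanning tree $T$ of $H$. Let $z=(z_1,\dots,z_q)$, with
$q=2m+2c$, list the first and last vertex of each path, followed by the two ends
of each edge outside $T$. Repetitions are allowed.

Each pair $(T,z)$ comes from at most $2^{cm}$ tuples. Indeed, it determines $H$
and the ends of every path. If two paths in $H$ have the same ends and use the
same edges outside $T$, then their symmetric difference is a subgraph of $T$
with all degrees even. It is therefore empty, and the two paths coincide.

Every leaf of $T$ appears in $z$. Indeed, a vertex that is not an end of a path
has degree at least two in $H$, so if it is a leaf of $T$, it meets an edge
outside $T$. Hence $T$ is grown from $z_1$ by attaching in turn the branches,
possibly empty, that lead to $z_2,\dots,z_q$. For each branch, record its length
and the rank, in order of appearance, of the vertex where it is attached. There
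are at most $(L+1)^{2q}$ records.

A record fixes the number $k\le L-c$ of edges of $T$. Together with the names of
the $k+1$ vertices, it determines $(T,z)$. So each record contributes at most
\[
2^{cm}\,n^{k+1}(\alpha/n)^k(2\alpha/n)^c\le n\,\alpha^L(2^{m+1}/n)^c .\qedhere
\]
\end{proof}

We use the lemma only with $m\le\log n+2$ and $L=O(\log^2n)$. Then
$2^m\le4n^{\log2}$, so the ratio in parentheses is at most $1/2$, and
\begin{equation}\label{eq:S}
S(m,L):=\sum_{c\ge0}S_c(m,L)\le2n\,\alpha^L(L+1)^{4m}.
\end{equation}

\subsubsection{Proof of Lemma \ref{lem:moments}}

Let $\Pi$ be a product of off-diagonal entries of $A$ and $W$, with repetitions
allowed, and let $H$ be the graph formed by the pairs that occur. Then
\begin{equation}\label{eq:monomial}
\big|\E[\Pi\mid X]\big|\le\prod_{e\in E(H)}P_e ,
\end{equation}
and the left side vanishes if some pair occurs only once, in a factor $W$. To
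see this, recall that distinct pairs are independent given $X$, and that
$|W_e|\le1$. A pair $e$ that occurs in a factor $A$ contributes at most
$\E[A_e\mid X]=P_e$. Any other pair contributes $0$ if it occurs once, and at
most $\E[W_e^2\mid X]\le P_e$ if it occurs more than once.

\medskip
(i) Let $m=2\lceil\frac12\log n\rceil$. The trace of $(W^{\{s\}})^m$ is a sum
over $m$-tuples of paths of length $s$ that join into a closed walk. A term has
mean zero unless each of its edges occurs at least twice, and then the union has
at most $ms/2$ edges. By \eqref{eq:monomial} and \eqref{eq:S},
\[
\E\|W^{\{s\}}\|^m\le\E\tr\big[(W^{\{s\}})^m\big]\le S(m,ms/2)
\le2n\,\alpha^{ms/2}(ms/2+1)^{4m}.
\]
The $m$-th root of the right side is $O(\alpha^{s/2}\log^8n)$.

\medskip
(ii) Each term of $\sum_{u,v}(\Gamma_{s,t})_{uv}^2$ involves two entries of $P$
and four paths. The union of these paths is connected and has at most $2(s+t)$
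edges. Hence
\[
\E\|\Gamma_{s,t}\|_F^2\le(2\alpha/n)^2\,S(4,2s+2t)
\le\alpha^{2(s+t)}n^{-1}\log^{O(1)}n .
\]

(iii) For $s=0$, we have $\|\chi_i\|=1$ and
$\E\langle\chi_1,\chi_2\rangle^2=1/n$. Let $s\ge1$, and let $\gamma,\delta$ be
paths of length $s$. Then $\E[W_\gamma W_\delta\mid X]=0$ unless $\delta$ is
$\gamma$ or its reversal, and the reversal starts at a different vertex. Also
$\sum_\gamma w(\gamma)\le n^{s+1}(\alpha/n)^s=n\alpha^s$. The entries of
$\chi_i$ and $\chi_j$ are $\pm n^{-1/2}$ and are determined by $X$. So
$\E\|f_{i,s}\|^2\le\alpha^s$ and
$\E\langle f_{i,s},\chi_j\rangle^2\le2\alpha^s/n$.

\medskip
(iv) Four paths from a common vertex have a connected union. So
$\E\sum_vD_t(v)^4\le S(4,4t)$, which gives the first bound. The second follows
because $|g_{i,t}(v)|\le D_t(v)/\sqrt n$, and hence
$\|g_{i,t}\|^4\le\frac1n\sum_vD_t(v)^4$. \qed

\subsubsection{Proof of Lemma \ref{lem:dist}}

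Let $R_{uv}$ count the ordered pairs of distinct paths in $G$ from $u$ to $v$,
both of length at most $r$. Every integer $N\ge0$ satisfies
$0\le N-\1(N\ge1)\le N(N-1)$. Hence, entry by entry,
\[
0\le\sum_{\ell=0}^kA^{\{\ell\}}-A^{(k)}\le R .
\]
The operator norm is monotone on nonnegative matrices, and
$\|R\|^4\le\tr R^4$. It therefore suffices to show that
$\E\tr R^4\le\alpha^{2r}\log^{O(1)}n$.

This expectation is the sum of $w(H)$ over the tuples
$(\gamma_1,\delta_1,\dots,\gamma_4,\delta_4)$ in which $\gamma_p\ne\delta_p$ are
paths of length at most $r$ from $v_p$ to $v_{p+1}$, with $v_5=v_1$. The union
$H$ is connected; let $c$ be its excess. View edge sets as vectors over
$\mathbb F_2$. The edge sets of $H$ with all degrees even form a space $\cC$ of
dimension $c$. This space contains $\gamma_1+\gamma_2+\gamma_3+\gamma_4$ and the
four nonzero vectors $\gamma_p+\delta_p$. So $c\ge1$, and there are three cases.
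\begin{enumerate}
\item If $c=1$, then $\cC=\{0,Q\}$, and $\gamma_p+\delta_p=Q$ for all $p$. An
edge of $Q$ lies in exactly four of the eight paths. Any other edge of $H$ lies
in an even number of the $\gamma_p$, and it lies in $\delta_p$ exactly when it
lies in $\gamma_p$. So it also lies in at least four paths. Thus $H$ has at most
$2r$ edges.
\item If $c=2$, all eight paths lie in the span of $\gamma_1,\gamma_2,\gamma_3$
and $\cC$, which has dimension at most five. So some five of the paths span the
others, and these five cover $H$. Thus $H$ has at most $5r$ edges.
\item If $c\ge3$, we use only that $H$ has at most $8r$ edges.
\end{enumerate}
Lemma \ref{lem:count} now gives
\[
\E\tr R^4\le S_1(8,2r)+S_2(8,5r)+\sum_{c\ge3}S_c(8,8r)
\le\Big(\alpha^{2r}+\frac{\alpha^{5r}}{n}+\frac{\alpha^{8r}}{n^2}\Big)\log^{O(1)}n .
\]
Each of the three terms in parentheses is at most $\alpha^{2r}$, because
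$\alpha^{3r}\le n$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Consider a random tree whose root $o$ has a uniform label $X_o\in\{-1,+1\}$.
Each vertex independently has $\mathrm{Poisson}(a/2)$ children with its own
label and $\mathrm{Poisson}(b/2)$ children with the opposite label. Let
$Z_{1,k}$ be the size of generation $k$, and let $Z_{2,k}$ be the sum of its
labels.

Given the first $k$ generations, $Z_{i,k+1}$ has mean $\mu_iZ_{i,k}$ and
variance $\alpha Z_{1,k}$. So $\mu_i^{-k}Z_{i,k}$ is a martingale when
$\mu_i\ne0$, and its increment from $k$ to $k+1$ has second moment
$(\alpha/\mu_i^2)^{k+1}$. For $i\in\cI$ it converges in $L^2$ to a limit $Y_i$,
with
\begin{equation}\label{eq:Y}
\E Y_i^2=\frac{\mu_i^2}{\mu_i^2-\alpha}.
\end{equation}
In case A we also have $\E[X_oY_2]=1$. Flipping all labels shows that
$(X_o,Y_1,Y_2)$ and $(-X_o,Y_1,-Y_2)$ have the same law, so $\E[Y_1Y_2]=0$.

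\begin{lemma}\label{lem:local}
Put $\xi_v=\big(X_v,(\sqrt n\,\psi_i(v))_{i\in\cI}\big)$ and
$\xi=\big(X_o,(Y_i)_{i\in\cI}\big)$. Let $F$ be a real function such that
$|F(y)-F(y')|\le C(1+\|y\|+\|y'\|)\|y-y'\|$ for some constant $C$. Then
\[
\frac1n\sum_vF(\xi_v)=\E F(\xi)+o(1).
\]
\end{lemma}

We first deduce the theorem from this lemma.

\paragraph{Eigenvalues.}
The main term in Theorem \ref{thm:rank} has rank at most $|\cI|$. Weyl's
inequality therefore gives A.3 and B.2.

For $i\in\cI$ we have $|\mu_i|>\sqrt\alpha>1$, so $\theta_i\asymp\mu_i^r$. Since
$r/\log\log n\to\infty$, the error in Theorem \ref{thm:rank} is
$o(|\theta_i|)$. Lemma \ref{lem:local} gives
$\langle\psi_i,\psi_j\rangle=\E[Y_iY_j]+o(1)$. With \eqref{eq:Y}, this proves
B.1.

In case A, let $\psi_2'$ be the component of $\psi_2$ orthogonal to $\psi_1$.
Then $\|\psi_2'-\psi_2\|=o(1)$, so
\begin{equation}\label{eq:orth}
\big\|M-\theta_1\psi_1\psi_1^T-\theta_2\psi_2'(\psi_2')^T\big\|=o(|\theta_2|).
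\end{equation}
The rank-two matrix here has nonzero eigenvalues $\theta_1\|\psi_1\|^2$ and
$\theta_2\|\psi_2'\|^2$. The ratio of the second to the first is $o(1)$ if
$|\beta|<\alpha$, and $1+o(1)$ in the split cases. In the remaining cases
$\beta=-\alpha$, and the ratio is $-1+o(1)$ for $A^{[r]}$ and
$\pm\frac{\alpha-1}{\alpha+1}+o(1)$ for $A^{(r)}$. Weyl's inequality and
\eqref{eq:Y} now give A.1 and A.2.

\paragraph{Rounding.}
Assume case A. Let $Y=Y_2/(\E Y_2^2)^{1/2}$ and
$h(\tau)=\E[X_o\1(Y\ge\tau)]$. By the flip symmetry,
\[
\int_0^\infty h(\tau)\,d\tau=\E[X_o\max(Y,0)]=\tfrac12\E[X_oY]>0 .
\]
We may therefore fix $\tau>0$ with $h(\tau)>0$ and $\pp(|Y|=\tau)=0$.

Suppose we are not in a split case. The Davis--Kahan theorem \cite{DK} states
that if a simple eigenvalue of a symmetric matrix is at distance $\Delta$ from
the rest of the spectrum, then a symmetric perturbation of norm $\eta$ moves its
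unit eigenvector by $O(\eta/\Delta)$, up to sign. By the ratios computed above,
we can apply it to \eqref{eq:orth} with $\Delta$ at least a constant times
$|\theta_2|$. So for some sign $\kappa$,
\[
\big\|\kappa\phi_2-\psi_2/\|\psi_2\|\big\|=o(1).
\]
Such an error changes the empirical mean of a Lipschitz function of
$(X_v,\kappa\sqrt n\,\phi_2(v))$ by $o(1)$. By Lemma \ref{lem:local}, the
empirical law of these pairs converges weakly, in probability, to the law of
$(X_o,Y)$. The flip symmetry gives $\E[X_o\1(-Y\ge\tau)]=-h(\tau)$, and
$\frac1n\sum_vX_v=o(1)$. Hence
\[
\frac1n\langle X,\hat X\rangle
=\frac2n\sum_vX_v\1\big(\sqrt n\,\phi_2(v)\ge\tau\big)+o(1)
=2\kappa\,h(\tau)+o(1),
\]
which is weak recovery.

\paragraph{Split cases.}
Here $\theta_1=\theta_2$, and $W_{uv}\ne0$ forces $X_uX_v=\beta/\alpha$. It
follows that $\psi_2(v)=X_v\psi_1(v)$ for all $v$. Let $\psi^+$ and $\psi^-$ be
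the restrictions of $\psi_2$ to the two communities. Then
$\|\psi^\pm\|^2=\frac12\E Y_2^2+o(1)$, and by Theorem \ref{thm:rank} the two
blocks of $M$ are $2\theta_1\psi^\pm(\psi^\pm)^T$ up to an error $o(\theta_1)$.

So $\lambda_1$ and $\lambda_2$ are the Perron eigenvalues of the two blocks. By
Davis--Kahan, the nonnegative vector $\phi_2$ is within $o(1)$ of the entrywise
modulus of $\psi^+/\|\psi^+\|$ or of $\psi^-/\|\psi^-\|$. The set
$\{v:\hat X_v=+1\}$ lies in a single community. By Lemma \ref{lem:local}, its
size divided by $n$ is at least
\[
\tfrac12\pp\big(\sqrt2\,|Y|>\tau\big)-o(1)\ge\pp(Y\ge\tau)-o(1)\ge h(\tau)-o(1).
\]
Thus $|\langle X,\hat X\rangle|\ge(2h(\tau)-o(1))\,n$ in these cases too. \qed

\subsubsection{Proof of Lemma \ref{lem:local}}

We use the standard local limit of the block model \cite[Chapter 3]{Hof}:
\begin{quote}
For fixed $K$, take any bounded isomorphism-invariant function of the rooted,
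labeled ball of radius $K$. Its average over the vertices of $G$ converges in
probability to its expectation on the random tree.
\end{quote}
This holds for all $a,b\ge0$. By the Poisson limit of the binomial law, the
explorations to depth $K$ from two fixed vertices converge to independent copies
of the tree, and Chebyshev's inequality applies.

Fix $K$. Define $\xi_v^K$ and $\xi^K$ like $\xi_v$ and $\xi$, replacing $\psi_i$
by $\mu_i^{-K}g_{i,K}$ and $Y_i$ by $\mu_i^{-K}Z_{i,K}$. Then $\xi_v^K$ is a
function of the ball of radius $K$ around $v$, and the same function of the tree
gives $\xi^K$. Moreover $|F(\xi_v^K)|\le C_K(1+D_K(v)^2)$ for a constant $C_K$.
By Lemma \ref{lem:moments}(iv), $\E\frac1n\sum_vF(\xi_v^K)^2$ is bounded in $n$.
We can therefore truncate $F$ and apply the local limit, to get
\begin{equation}\label{eq:fixedK}
\frac1n\sum_vF(\xi_v^K)=\E F(\xi^K)+o(1).
\end{equation}

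It remains to let $K$ grow. We have $r\ge K$ for large $n$, and \eqref{eq:g}
gives
\[
\Big\|\psi_i-\mu_i^{-K}g_{i,K}-\sum_{K<s\le r}\mu_i^{-s}f_{i,s}\Big\|=o(1).
\]
By Lemma \ref{lem:moments}(iii), the sum over $s$ has expected norm at most
$\sum_{s>K}(\sqrt\alpha/|\mu_i|)^s$, and likewise $\E\|\psi_i\|=O(1)$. Hence
$d_K:=\sum_{i\in\cI}\|\psi_i-\mu_i^{-K}g_{i,K}\|$ tends to $0$ in probability as
first $n\to\infty$ and then $K\to\infty$. By Cauchy--Schwarz, so does
\[
\frac1n\sum_v\big|F(\xi_v)-F(\xi_v^K)\big|
\le C\Big(3+2\sum_{i\in\cI}\|\psi_i\|+d_K\Big)\,d_K .
\]
Finally, $\E F(\xi^K)\to\E F(\xi)$ because $\xi^K\to\xi$ in $L^2$. Together with
\eqref{eq:fixedK}, this proves the lemma. \qed

\end{document}
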